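\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\dfn}{\textbf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\tG}{\tilde G}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Counting finite group actions on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dugger counted the involutions on every closed surface. We find the
asymptotic number of actions of an arbitrary finite group, on both
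orientable and non-orientable surfaces. The count is eventually
quasi-polynomial, grows like a partition function, or grows
exponentially, according as at most one, exactly two, or at least three
elements can act as reflections. We also give invariants that classify
all but a vanishing proportion of the actions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group. We study the $G$-actions on a closed surface,
up to equivariant homeomorphism. For $G=C_2$, Dugger \cite{D} solved
three problems:
\begin{itemize}
\item[(P1)] find the number of actions;
\item[(P2)] name and list them;
\item[(P3)] find invariants that tell them apart.
\end{itemize}
His answer to (P1) is $4+2g$ for the orientable surface $T_g$. For the
non-orientable surface $N_r$ it is a cubic quasi-polynomial with leading
term $r^3/64$. Here we solve (P1) and (P3) for every finite group,
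asymptotically in the genus. There is no restriction on orientations,
fixed sets or quotients.

\medskip

Fix one of the following classes of faithful $G$-actions: those on
non-orientable surfaces, or those on orientable surfaces with a given
orientation character $w\colon G\to\{\pm1\}$. Let $a(n)$ be the number of
isomorphism classes of these with Euler characteristic $-n$. Let $I$ be
the set of elements that can act as reflections. So $I$ consists of all
involutions of $G$ in the first case, and of those with $w=-1$ in the
second.

\begin{thm}\label{th:main}
There is a nonempty union $\cR$ of residue classes modulo $2|G|$ such
that $a(n)=0$ for $n\notin\cR$, and as $n\to\infty$ in $\cR$
\[
a(n)\sim c(n)\cdot
\begin{cases}
n^{k-1}&\text{if $|I|=0$,}\\[2pt]
n^{2k-1}&\text{if $|I|=1$,}\\[2pt]
n^{\alpha}\exp\bigl(2\pi\sqrt{kn/(3|G|)}\bigr)&\text{if $|I|=2$,}\\[2pt]
n^{\theta-1}\lambda^n&\text{if $|I|\geq3$.}
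\end{cases}
\]
Here $c$ is a positive periodic function, and $k,\alpha,\theta,\lambda$
are given in Section~\ref{se:exp}. The function $a(n)$ equals a
quasi-polynomial for all large $n$ if and only if $|I|\leq1$.
\end{thm}

\subsection{The exponents}\label{se:exp}
Write $o(e)$ for the order of $e\in G$. For distinct $s,t\in I$, define
the positive integer
\[ \omega(s,t)=\tfrac{|G|}{2}\bigl(1-\tfrac1{o(st)}\bigr). \]
Let $A(x)$ be the symmetric $I\times I$ matrix with zero diagonal and
other entries $x^{\omega(s,t)}$. When $|I|\geq3$ there is a unique
$\rho\in(0,1)$ for which $A(\rho)$ has spectral radius $1$. Then
\[ \lambda=\rho^{-1},\qquad \theta=\kappa\rho^{|G|}, \]
where $\kappa$ counts the conjugacy classes of $G$ that centralize $I$
and, in the orientable case, lie in $\ker w$. In this case $\cR$ is the
set of multiples of one integer.

For the other cases, put $\tG=G\times\{\pm1\}$. Let $v\colon\tG\to\{\pm1\}$
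be the projection and identify $G$ with $\ker v$. A subgroup $K\leq\tG$
acts on $K^+=K\cap G$ by
\[ (g,\epsilon)*e=ge^{\epsilon}g^{-1}. \]
Call the orbits \dfn{twisted classes}, and let $k(K)$ be their number.
Put $G_w=\{(g,w(g)):g\in G\}$. Let $\Gamma=\tG$ in the non-orientable
case and $\Gamma=G_w$ in the orientable case. Say that $K$ is
\dfn{admissible} if $K$ and $I\times\{-1\}$ generate $\Gamma$. When
$|I|=2$, put
\[ \alpha(K)=\tfrac14\bigl(2\ell-k_0-2k(K)-3\bigr), \]
where $k_0$ counts the twisted classes that centralize $I$, and $\ell$
counts the $K$-orbits of commuting pairs in $K^+\times I$.

Lemma~\ref{le:delta} attaches a divisor $\delta_K$ of $2|G|$ to each
admissible $K$, and $\cR=\bigcup_K\delta_K\Z$. In Theorem~\ref{th:main},
$k$ is the largest $k(K)$ for admissible $K$ with $\delta_K\mid n$, and
$\alpha$ is the largest $\alpha(K)$ among the $K$ attaining this maximum.
Both depend only on $n$ modulo $2|G|$.

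\subsection{Invariants}
Cut a $G$-surface $X$ along its singular set, take the orientation double
cover, and choose a component $Z$. Its stabilizer $K\leq\tG$ is
admissible. Record the genus $h$ of $Z/K$, and the numbers $\mu$ of
boundary circles of each type. For $C_2$, the numbers $\mu$ are Dugger's
$(F,C_+,C_-)$. Two surfaces with the same $K$ and $\mu$ have a difference
class $\Delta(Z,Z')$ in a quotient of the twisted homology group
$H_2(K;\Z^v)$. Say that $X$ is \dfn{determined by its invariants} if
$X'\iso X$ whenever $X'$ has a component $Z'$ with the same $K,h,\mu$ and
$\Delta(Z,Z')=0$.

\begin{thm}\label{th:P3}
As $n\to\infty$ in $\cR$, the proportion of actions determined by their
invariants tends to $1$. If $|I|\geq3$, the proportion with orientable
quotient also tends to $1$.
\end{thm}

\subsection{The orientable case}
To count the faithful actions on $T_g$, put $n=2g-2$ and sum over $w$.
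For $C_2$ both characters give degree one. For $C_2\times C_2$ each
nontrivial $w$ has $|I|=2$, and the total is asymptotic to
$c(g)\,g^{-1/4}\exp(2\pi\sqrt{g/3})$.

\subsection{The non-orientable case}
Write $\Phi_G(r)=a(r-2)$ for the number of faithful actions on $N_r$. No
group has exactly two involutions, so the growth is polynomial or
exponential. For example,
\[ \Phi_{C_2\times C_2}(r)\sim c(r)\,r^{-3/4}\,2^r,\qquad
\Phi_{S_3}(r)\sim c(r)\,r^{-7/8}\,2^{r/2}. \]
For the dicyclic group of order $20$, the degree is $19$ for even $r$ and
$15$ for odd $r$.

For non-orientable surfaces we also determine the leading constant, for
every $G$. A pair $e\in K^+$, $g\in K$ with $g*e=e$ defines a map from a
torus or Klein bottle to $BK$, and hence a class
$\langle e,g\rangle\in H_2(K;\Z^v)$. Let $B_K$ be the quotient of
$H_2(K;\Z^v)$ by all these classes.

\begin{thm}\label{th:lead}
Suppose $G$ has at most one involution, and let $d$ be the degree in
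Theorem~\ref{th:main}. Then $\delta_K=|G|/\exp(K^+)$, and for $r-2\in\cR$
\[
\Phi_G(r)\sim\frac{r^d}{2\,d!\,|G|^d}\sum_K
\frac{b_K}{\exp(K^+)\,|H_1(K;\Z^v)|}\prod_e\frac{o(e)}{o(e)-1}.
\]
The sum is over the admissible $K$ with $k(K)=k$ and $\delta_K\mid r-2$.
The product is over the nontrivial twisted classes of $K$, and
\[
b_K=\begin{cases}
|B_K|&\text{if $K=\tG$,}\\
(|B_K|+1)/2&\text{if $K=G$ and each element of $G$ is conjugate to its inverse,}\\
|B_K|/2&\text{otherwise.}
\end{cases}
\]
\end{thm}

For $C_2$ the groups $K=G$ and $K=\tG$ have $b_K=1$ and $2$. This gives
$r^3/192+r^3/96=r^3/64$, and the two terms match Dugger's counts for
orientable and non-orientable quotients. The formula for groups with
several involutions is Theorem~\ref{th:leadexp}.

\begin{remark}
Unlike the formulas of \cite{D}, ours are not exact in each genus, and
the thresholds in our proofs are not effective. For orientable surfaces
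we do not give a closed form for $c(n)$.
\end{remark}

\subsection{History}
Periodic maps of surfaces were classified by Nielsen \cite{N} in the
orientation-preserving case and by Yokoyama \cite{Y} in general. Pohland
\cite{P} extended Dugger's surgery classification to groups of odd prime
order. Gupta, Karab\'a\v s and Nedela \cite{GKN} enumerate
orientation-preserving cyclic actions. Kulkarni \cite{K} showed that the
genera in which a fixed group acts preserving orientation fill an
arithmetic progression, with finitely many exceptions.

For general groups, homological classification after stabilization is due
to Livingston \cite{L}, Dunfield--Thurston \cite{DT} and
Catanese--L\"onne--Perroni \cite{CLP} for large quotient genus. For many
branch points it is due to Conway--Parker and Fried--V\"olklein
\cite{FV}; see also \cite{W} and \cite{Sa}. The closest counting result
we know is Seguin's \cite{Se}. Using the ring of components of
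\cite{EVW}, he finds the quasi-polynomial growth of the number of
components of Hurwitz spaces of covers of the line. The works in this
paragraph concern orientation-preserving covers. We adapt their arguments
in Sections~\ref{se:surgery} and~\ref{se:inv}. The groups $B_K$ are twisted
forms of the Bogomolov multiplier; compare the unoriented version in
\cite{COS}.

The new difficulty is that reflections can produce infinitely many types
of singular component. When $|I|\geq3$, moreover, the quotient genus of a
typical action does not tend to infinity. We therefore need a stability
theorem that is uniform over all types and also applies in small genus.

\subsection{Organization of the paper}
Section~\ref{se:back} translates actions into free actions with labelled
boundary. Section~\ref{se:surgery} proves the stability theorem, and
Section~\ref{se:inv} studies $\Delta$. Sections~\ref{se:few}
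and~\ref{se:many} prove Theorem~\ref{th:main}. Section~\ref{se:lead}
treats (P3) and the leading constants.

\subsection{Notation and terminology}
Actions are smooth, and the closed surfaces being counted are connected.
We put $q=2|G|$. The coefficient of $x^n$ in $F$ is written $[x^n]F$.

\section{Background and basic constructions}\label{se:back}

This section replaces a $G$-surface by a connected oriented surface with
a free action and some data on its boundary.

\subsection{Labelled surfaces}\label{se:lab}
Fix subgroups $K\trianglelefteq W\leq\tG$. A \dfn{$K$-manifold} is a
compact oriented manifold with a free $K$-action in which $g$ multiplies
the orientation by $v(g)$. The stabilizer of a boundary circle of a
$K$-surface is a cyclic subgroup of $K^+$. Its generator that turns the
circle through the least positive angle is the \dfn{holonomy} of the
circle.

An \dfn{alphabet} is a $W$-set $L$ with a map $e\colon L\to K^+$ such that
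$e(gu)=g*e(u)$ and $e(u)u=u$. A \dfn{labelled surface} is a connected
$K$-surface $Z$ with a $K$-map $\pi_0(\partial Z)\to L$, such that a
circle labelled $u$ has holonomy $e(u)$. Isomorphisms preserve the
action, the orientation and the labels.

A \dfn{type} is a $K$-orbit in $L$. Each boundary circle of $\Sigma=Z/K$
has a type; let $\mu(\tau)$ be the number of type $\tau$. Capping off
$\Sigma$ gives a closed surface, whose Euler characteristic we write as
$2-h$. It is orientable exactly when $K\leq G$. Let $\cM(h,\mu)$ be the
finite set of isomorphism classes with these invariants.

For $g\in W$, let $gZ$ be $Z$ with each $g'\in K$ acting as $g^{-1}g'g$,
with the orientation multiplied by $v(g)$, and with each label $u$
replaced by $gu$. This defines an action of $W/K$ on isomorphism classes.

\subsection{Words}
A \dfn{word} with holonomy $e\in G$ is one of the following. Each has a
\dfn{weight} $\omega$.
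\begin{enumerate}[(1)]
\item A cone word $(e)$ with $e\neq1$. Its weight is $|G|(1-1/o(e))$.
\item A mirror word $(e,s)$ without corners, where $s\in I$ and $es=se$.
Its weight is $|G|$.
\item A mirror word $(e,m,(s_i)_{i\in\Z})$ with $m\geq1$ corners, where
$s_i\in I$, $s_i\neq s_{i+1}$ and $s_{i+m}=es_ie^{-1}$. The sequence is
taken up to shifting the index. Its weight is
$|G|+\sum_{i=0}^{m-1}\omega(s_i,s_{i+1})$.
\end{enumerate}
These refine the periods and period cycles of \cite{M}. The group $G$
acts on words by conjugation. The element $\iota=(1,-1)\in\tG$ acts by
inverting $e$ and reversing the sequence. The words with holonomy in
$K^+$ form an alphabet $L_K$ for the normalizer $W_K$ of $K$ in $\tG$.

For this alphabet put $\omega(\mu)=\sum\mu(\tau)\omega(\tau)$. Call $\mu$
\dfn{full} if $\Gamma$ is generated by $K$ and the elements $(s,-1)$,
where $s$ runs through the letters of the words occurring in $\mu$.

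\begin{prop}\label{pr:dict}
The isomorphism classes of actions in our fixed class correspond
bijectively to the $W_K$-orbits on
$\coprod_{h,\ \mu\ \mathrm{full}}\cM(h,\mu)$, as $K$ runs through the
admissible subgroups up to conjugacy in $\tG$. The Euler characteristic
is $-n$, where
\begin{equation}\label{eq:RH}
n=|G|(h-2)+\omega(\mu).
\end{equation}
\end{prop}

\begin{proof}
Point stabilizers of $X$ embed in $O(2)$. So the singular set consists of
isolated rotation centers and a graph, which may have circles as
components. Edges are fixed by reflections, and vertices have dihedral
stabilizers. Remove small disks around the isolated points and cut along
the graph. This gives a compact surface $Y$ with free action and
connected quotient.

Mark each boundary arc with the reflection that fixed its edge.
Consecutive marks are distinct, and they generate the stabilizer of the
vertex between them. We recover $X$ by coning off the unmarked circles
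and gluing $y$ to $sy$ along arcs marked $s$. Conversely, this gluing
turns any such equivariant marking into a closed surface: where marks $s$
and $t$ meet, $2o(st)$ sectors close up to a disk. An equivariant
homeomorphism of $X$ can be equivariantly isotoped to respect the small
disks. Hence isomorphism classes of $X$ correspond to those of the marked
surface $Y$.

The orientation double cover $\tilde Y$ is a $\tG$-manifold, with $\iota$
as deck transformation. Reading the marks along a boundary circle of
$\tilde Y$ gives a word, and the words determine the marking up to
equivariant isotopy. If $Z$ is a component with stabilizer $K$, then
$\tilde Y=\tG\times_KZ$. A different choice of component changes $(K,Z)$
by an element of $\tG$.

The orientation cover of $X$ is obtained from $\tilde Y$ by coning and by
gluing $y$ to $(s,-1)y$. So the stabilizer of its component containing
$Z$ is generated by $K$ and the $(s,-1)$ with $s$ a mark on $\partial Z$.
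This stabilizer is $\Gamma$ exactly when $X$ is connected and in our
class. Finally, \eqref{eq:RH} is the Riemann--Hurwitz formula.
\end{proof}

Let $F_{K,g}(n)=\sum|\cM(h,\mu)^g|$, summed over the $(h,\mu)$ satisfying
\eqref{eq:RH} with $\mu$ full and $g$-invariant. Since $K$ has $q/|W_K|$
conjugates, Burnside's lemma gives
\begin{equation}\label{eq:burn}
a(n)=\frac1q\sum_{K\ \mathrm{admissible}}\ \sum_{g\in W_K}F_{K,g}(n).
\end{equation}

\subsection{Connected sums}\label{se:sum}
Let $Z$ be a labelled surface, and let $P$ be one for a subgroup
$H\leq K$, with labels in $L$. Remove the orbit of a small disk from each
of $Z$ and $K\times_HP$, and glue equivariantly, respecting orientations.
This gives a labelled surface $Z\#P$. Because $Z$ is connected, lifting
an isotopy of $\Sigma$ carries any small disk of $Z$ to any other. The
same holds for $P$, so the choices do not matter.

Put $U_0Z=Z\#T_1$, with $H=1$. Attaching any free orbit of tubes to $Z$,
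respecting orientations, gives $U_0Z$, since one foot of a tube can be
slid next to the other.

Given a type $\tau$, choose $u\in\tau$ and put $e=e(u)$. Since $e^q=1$,
the sphere with $q$ holes has a connected $\langle e\rangle$-cover $P_u$
with all holonomies $e$. Label its $q$ boundary circles $u$. We call
$P_u$ a \dfn{block} and put $U_\tau Z=Z\#P_u$. This depends only on
$\tau$, so a block can be inserted anywhere, with any label in $\tau$.
The operators $U_0$ and $U_\tau$ all commute. For $g\in W$ we have
$gU_0=U_0g$ and $gU_\tau=U_{g\tau}g$.

\begin{lemma}\label{le:delta}
Let $K$ be admissible. The residues modulo $q$ of the numbers $n$ of full
labelled surfaces form a subgroup $\delta_K\Z/q\Z$, with $\delta_K\mid q$.
\begin{enumerate}[(a)]
\item If $|I|=1$, or if $|G|$ is odd and $\Gamma=\tG$, then
$\delta_K=|G|/\exp(K^+)$.
\item If $|I|=2$, then $\delta_K$ is the greatest common divisor of
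$|G|/2$ and the numbers $|G|/o(e)+\sigma(e)|G|/4$ for $e\in K^+$. Here
$\sigma(e)$ is $0$ if $e$ centralizes $I$, and $1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Join the components of $K\times S^2$ by orbits of tubes, and make holes
labelled $(1,s)$ for $s\in I$. This gives a full surface. Since
$n(Z\#Z')=n(Z)+n(Z')+q$, the residues are closed under addition.

In (a), $|G|/\exp(K^+)$ divides every term of \eqref{eq:RH}. For the
converse it is enough to change $n$ by $|G|$ and by $-|G|/o(e)$, modulo
$q$. If $I=\{s\}$, use a hole labelled $(1,s)$, and the sum with a cover
of the annulus with labels $(e)$ and $(e^{-1},s)$. If $|G|$ is odd then
$K=\tG$. Use the sum with a cover of $\mathbb RP^2$, and with the cover
of the M\"obius band with monodromy $(b,-1)$, where $b^2=e$.

In (b), let $I=\{s,t\}$. Then $sts\in I-\{s\}$, so $s$ and $t$ commute and
$\omega(s,t)=|G|/4$. The number of corners of a mirror word is congruent
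to $\sigma(e)$ modulo $2$. The sum of $\sigma$ over the boundary circles
of $\Sigma$ is even, because $\partial\Sigma$ is null-homologous modulo
$2$. Hence
$n\equiv-\sum_{\rm cones}(|G|/o(e)+\sigma(e)|G|/4)$ modulo $|G|/2$. For
the converse use a hole with trivial holonomy and two corners, and annuli
with one cone word and one mirror word.
\end{proof}

\section{Equivariant surgery and stability}\label{se:surgery}

Let $K$, $W$ and $L$ be as in Section~\ref{se:lab}. We show that only
finitely many $W$-sets occur among the $\cM(h,\mu)$, even if $L$ is
infinite.

\medskip

Two $W$-orbits in $L$ have the same \dfn{kind} if they are isomorphic as
$W$-sets over $K^+$. There are finitely many kinds. A $W$-invariant $\mu$
takes a single value on the types in each $W$-orbit. The nonzero values
on the orbits of kind $p$ form a partition, the \dfn{shape} of $\mu$ at
$p$. Let $\nu_p(\mu)$ be its sum. For a $W$-orbit $\cO$ put
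$U_\cO=\prod_{\tau\subseteq\cO}U_\tau$. This operator commutes with $W$.

\begin{thm}\label{th:stab}
There is a constant $R$ such that the following hold for all $h$ and all
$W$-invariant $\mu$ and $\mu'$.
\begin{enumerate}[(a)]
\item $U_0\colon\cM(h,\mu)\to\cM(h+2,\mu)$ is bijective if $h\geq R$.
\item $U_\cO\colon\cM(h,\mu)\to\cM(h,\mu+q\cO)$ is bijective if $\cO$ has
kind $p$ and $\nu_p(\mu)\geq R$.
\item Suppose that at each kind $p$, either $\mu$ and $\mu'$ have the same
shape, or $\nu_p(\mu)$ and $\nu_p(\mu')$ are at least $R$ and congruent
modulo $q$. Then $\cM(h,\mu)\iso\cM(h,\mu')$ as $W$-sets.
\end{enumerate}
In particular, the numbers $|\cM(h,\mu)|$ are bounded.
\end{thm}

Put $R_0=2q^2+2$. The first lemma adapts pigeonhole arguments from
\cite{FV} and \cite[Proposition 6.16]{DT}.

\begin{lemma}\label{le:extract}
Let $Z\in\cM(h,\mu)$. If $\mu(\tau)\geq R_0$ then $Z$ is in the image of
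$U_\tau$. If $h\geq R_0$ then $Z$ is in the image of $U_0$.
\end{lemma}

\begin{proof}
Join a base point of $\Sigma$ to the circles of type $\tau$ by arcs that
meet only at that point. Lift the arcs from one point of $Z$. Since
$|\tau|\leq q$, some $q+1$ lifts end on circles with the same label $u$.
A neighborhood of $q$ of these arcs and their circles is a disk with $q$
holes, with trivial monodromy on its outer boundary. Cutting there and
capping splits off $P_u$. The rest is connected, because the remaining
arc keeps $e(u)$ in its monodromy group.

If $h\geq R_0$, then $\Sigma$ contains $q$ disjoint orientable subsurfaces
of genus $q$, each with one boundary circle. In each, choose based loops
$\gamma_1,\dots,\gamma_q$, one on each handle, so that all products
$\gamma_{i+1}\cdots\gamma_j$ with $i<j$ are represented by nonseparating
simple curves. Two of the $q+1$ partial products $\gamma_1\cdots\gamma_i$
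have equal monodromy. So one of these curves has trivial monodromy.

Do surgery on the lifts of the $q$ curves just found. The result has
connected quotient, and so has at most $q$ components. Reattach the $q$
orbits of tubes one at a time. At some step the number of components does
not drop. Omitting that orbit leaves a connected surface $Z'$, and
$Z\iso U_0Z'$ by Section~\ref{se:sum}.
\end{proof}

\begin{lemma}\label{le:perm}
If $\mu(\tau)\geq R_0$, then every permutation of the boundary circles of
$\Sigma$ that moves only circles of type $\tau$ is induced by an
automorphism of $Z$.
\end{lemma}

\begin{proof}
Suppose that two arcs as above have lifts ending on circles with the same
label $u$. A neighborhood of the arcs and their circles is a pair of
pants, and both inner loops have monodromy $e(u)$. The half twist
preserves this monodromy homomorphism. So it lifts to an automorphism of
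$Z$ that is the identity away from the preimage of the pants. This
automorphism preserves labels and induces the transposition of the two
circles.

Now write $Z=U_\tau Z'$. Any two circles of the block can be transposed.
The block can also be slid next to any circle of $Z'$ labelled $u$. So a
circle of the block can be transposed with any other circle of type
$\tau$. These transpositions generate the symmetric group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stab}]
First take a finite alphabet. Let $V$ be the $\Q$-vector space with basis
$\coprod\cM(h,\mu)$, the union over all $h$ and $\mu$. By
Lemma~\ref{le:extract}, $V$ is a finitely generated multigraded module
over the polynomial ring on $U_0$ and the $U_\tau$. The kernel of
$U_\tau$ is therefore finitely generated. It is killed by $U_\tau$, and
the other variables do not change $\mu(\tau)$. So it vanishes whenever
$\mu(\tau)$ is large. Thus there is an $R\geq R_0$ such that $U_\tau$ is
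bijective when $\mu(\tau)\geq R$. Likewise $U_0$ is bijective when
$h\geq R$.

For general $L$, let $\bar L$ consist of $R_0$ numbered orbits of each
kind, and take the constant $R$ for $\bar L$. Given $\mu$, choose a map of
alphabets $L\to\bar L$ that takes each orbit isomorphically to an orbit,
as follows. If $\nu_p\geq R_0$, send all orbits of kind $p$ to the first
copy. Otherwise send those in the support of $\mu$ to the first, second,
\dots\ copies, in order of decreasing multiplicity. Relabelling gives a
$W$-map $\cM(h,\mu)\to\cM(h,\bar\mu)$.

To lift an $\bar L$-labelling, one assigns to each boundary circle of
$\Sigma$ a type of $L$ over its $\bar L$-type, with multiplicities $\mu$.
Such assignments exist. They are forced when $\nu_p<R_0$, and otherwise
any two differ by a permutation covered by Lemma~\ref{le:perm}. So
relabelling is bijective. It commutes with the operators, which gives (a)
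and (b).

In (c), $\bar\mu$ and $\bar\mu'$ differ by multiples of $q$, and only on
orbits where both are at least $R$. So the two $W$-sets are linked by
bijections $U_\cO$. For the last statement, apply (a) and (c) with $W=K$.
\end{proof}

\section{Invariants}\label{se:inv}

Take $W=K$ in this section. We describe $\cM(h,\mu)$ when either the
genus or the boundary is large.

\medskip

For $i\leq2$, the bordism group of closed $i$-dimensional $K$-manifolds
is $H_i(K;\Z^v)$. This follows from the twisted bordism spectral
sequence, since $\Omega^{SO}_1=\Omega^{SO}_2=0$. The boundary prescribed
by $\mu$ thus has a class $[\mu]\in H_1(K;\Z^v)$.

Suppose that $Z$ and $Z'$ have the same $\mu$. A label-preserving
isomorphism $\phi\colon\partial Z\to\partial Z'$ gives a class
$[Z\cup_\phi-Z']\in H_2(K;\Z^v)$. Composing $\phi$ with an automorphism
of $\partial Z$ changes this class by the class of its mapping torus. The
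mapping torus classes form the subgroup generated by the
$\langle e(u),g\rangle$, where $u$ occurs as a label and $g\in K$ fixes
$u$. Let $B(\mu)$ be the quotient by this subgroup, and put
\[ \Delta(Z,Z')=[Z\cup_\phi-Z']\in B(\mu). \]
Then $\Delta(Z,Z')+\Delta(Z',Z'')=\Delta(Z,Z'')$. If $\Delta(Z,Z')=0$, we
can choose $\phi$ so that $Z\cup_\phi-Z'$ bounds.

Let $R'$ be $R$ times the number of kinds, or $R$ if $L$ is empty. Call
$(h,\mu)$ \dfn{stable} if one of the following holds:
\begin{enumerate}[(i)]
\item $h\geq R$;
\item $K\leq G$, and each conjugacy class of $K$ is the holonomy class of
at least $R'$ boundary circles of $\Sigma$.
\end{enumerate}

\begin{thm}\label{th:inv}
Let $(h,\mu)$ be stable.
\begin{enumerate}[(a)]
\item Two surfaces with invariants $(h,\mu)$ are isomorphic if and only if
$\Delta(Z,Z')=0$.
\item $|\cM(h,\mu)|+|\cM(h+1,\mu)|$ equals $|B(\mu)|$ if $[\mu]=0$, and
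equals $0$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Case (i).} We follow the Morse-theoretic proof of Livingston's
theorem in \cite{DT}. Suppose that $Z\cup_\phi-Z'$ bounds a $K$-manifold.
We may take its quotient to be connected, and view this as a cobordism
from $\Sigma$ to $\Sigma'$ that is a product along the boundary. It is
built from $1$-handles followed by $2$-handles. The preimage of the
middle level arises from each of $Z$ and $Z'$ by attaching orbits of
tubes. So $U_0^iZ\iso U_0^jZ'$ for some $i$ and $j$.

If $[\mu]=0$, some $K$-surface has the prescribed boundary. We can add any
closed $K$-surface to it, and then make it connected by attaching tubes.
So the direct limit of $\coprod_h\cM(h,\mu)$ under $U_0$ is a torsor for
$B(\mu)$. Here the limit identifies $Z$ with $U_0Z$. If $[\mu]\neq0$ it is
empty. By Theorem~\ref{th:stab}(a), the limit is
$\cM(h,\mu)\amalg\cM(h+1,\mu)$.

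\emph{Case (ii).} Here we use a central extension, as in \cite{FV} and
\cite{W}. Only even $h$ occur. For each conjugacy class of $K$, choose a
type in the support of $\mu$ with that holonomy, whose kind has
$\nu_p\geq R$. Let $L_0$ be the union of these types. By
Theorem~\ref{th:stab}(b), adding blocks with labels in $L_0$ is
bijective, so we may do this freely.

Suppose that $[Z\cup_\phi-Z']=0$. Identify the two quotients compatibly
with $\phi$, and choose lifts of a base point. Draw $h$ standard loops and
one arc to each boundary circle, so that the complement is a disk. Insert
a block beside one edge of this graph, and reroute the edge around one of
the new holes. This multiplies the endpoint of its lift by an arbitrary
element of $K$, and affects no other edge. So we can arrange that all the
loops lift to loops, and that the lifted arcs of $Z$ and $Z'$ end at
points matched by $\phi$. Add further blocks so that the two surfaces
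have received equally many of each type.

The two surfaces are now isomorphic over a neighborhood of the graph and
the old boundary, by an extension of $\phi$. Let $Z_1$ and $Z_1'$ be the
remaining parts. Each lies over a disk containing the new holes. Match the
new circles block by block. The double of any $K$-surface bounds, so
$[Z_1\cup-Z_1']=0$. Lifting standard arcs in the two disks describes
$Z_1$ and $Z_1'$ by sequences of labels $(u_i)$ and $(u_i')$ in $L_0$.

Let $E$ be the group with generators $[u]$ for $u\in L_0$ and relations
\[ [u][u']=[e(u)u'][u]. \]
There is a surjection $\pi\colon E\to K$ with $\pi[u]=e(u)$, and
$y[u]y^{-1}=[\pi(y)u]$ for $y\in E$. Hence $\ker\pi$ is central. Lift
$Z_1$ and $Z_1'$ to principal $E$-bundles with monodromies $[u_i]$ and
$[u_i']$. At every point above a new circle labelled $u$, the monodromy
is $[u]$. So the matching of the new circles lifts.

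The obstruction to lifting the $K$-bundle $Z_1\cup-Z_1'$ is therefore the
discrepancy $\prod[u_i]\cdot(\prod[u_i'])^{-1}$ on the outer circle. Up to
sign, it is also the value of the extension class in $H^2(K;\ker\pi)$ on
$[Z_1\cup-Z_1']=0$. Thus $\prod[u_i]=\prod[u_i']$ in $E$.

The monoid $E^+$ with the same presentation consists of sequences modulo
braid moves. Each $[u]^q$ is central in it. So $E=E^+[z^{-1}]$ for
$z=\prod_{u\in L_0}[u]^q$. It follows that the two sequences become braid
equivalent after appending a power of $z$, that is, after adding blocks.
Braid moves are realized by homeomorphisms fixing the outer circle. This
proves (a).

Making the loops lift to loops also shows that, after adding blocks, $Z$
is in the image of $U_0^{h/2}$. Adding blocks is bijective, so $U_0$ is
surjective for this $\mu$ and every $h$. It is injective by (a). So (b)
follows from Case (i).
\end{proof}

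\section{Counting actions with at most two reflections}\label{se:few}

Assume $|I|\leq2$, and fix an admissible $K$. We first count the pairs
$(h,\mu)$, and then average the number of actions over them.

\medskip

Let $f_K(n)$ be the function displayed in Theorem~\ref{th:main}, with
$k(K)$ and $\alpha(K)$ in place of $k$ and $\alpha$. Let $T$ be the set of
types of $L_K$, together with one extra element of weight $q$ that stands
for a handle. Fix $h_0\in\{0,1\}$. A solution of \eqref{eq:RH} with
$h\equiv h_0$ modulo $2$ is the same as a multiset in $T$ of weight
$n-|G|(h_0-2)$. Let $\mathfrak p(n)$ count the multisets of weight $n$,
and let $\gamma$ be the greatest common divisor of the weights.

\begin{lemma}\label{le:part}
On the multiples of $\gamma$, the ratio $\mathfrak p(n)/f_K(n)$ tends to
a positive constant.
\end{lemma}

\begin{proof}
If $|I|$ is $0$ or $1$, then $T$ has $k(K)$ or $2k(K)$ elements. The claim
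is then Schur's classical estimate for partitions with finitely many
allowed parts.

For $|I|=2$ we use the following case of Meinardus's theorem
\cite[Theorem 6.2]{A}. Suppose the number $b_j$ of parts of weight $j$ is
eventually periodic and eventually positive. Let $D(s)=\sum b_jj^{-s}$
have residue $b$ at $s=1$. Then the number of multisets of weight $n$ is
asymptotic to a positive multiple of
$n^{D(0)/2-3/4}\exp(\pi\sqrt{2bn/3})$.

The letters of a word with $m\geq1$ corners alternate, and its weight is
$(4+m)|G|/4$. There are $k_0$ such types for even $m$, and $k_1=k(K)-k_0$
for odd $m$. The theorem applies to these types after their weights are
divided by $|G|/4$, or by $|G|/2$ if $k_1=0$. In terms of the original
weights and the Hurwitz zeta function,
\[ D(s)=(|G|/2)^{-s}\bigl(k_0\zeta(s,3)+k_1\zeta(s,\tfrac52)\bigr). \]
So $b=2k(K)/|G|$ and $D(0)=-\tfrac52k_0-2k_1$.

There are $k(K)+\ell$ other elements of $T$. Allowing one more part
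replaces the counting function by its partial sums along arithmetic
progressions. Comparison with an integral shows that this raises the
power of $n$ by $\frac12$, with a single constant on all multiples of the
new greatest common divisor. The final power is
$\frac12D(0)-\frac34+\frac12(k(K)+\ell)=\alpha(K)$.
\end{proof}

\begin{prop}\label{pr:few}
For $g\in W_K$ one has $F_{K,g}(n)=(c_{K,g}(n)+o(1))f_K(n)$, where
$c_{K,g}$ has period $q$. If $g$ moves some type then $c_{K,g}=0$. If
$\delta_K\mid n$ then $c_{K,1}(n)>0$. The pairs $(h,\mu)$ in which $h$, or
a given $\mu(\tau)$, is below a fixed bound contribute $o(f_K(n))$.
\end{prop}

\begin{proof}
Take $W=\langle K,g\rangle$. Choose a multiset in $T$ uniformly at random
among those of weight $n'$, where $n'\to\infty$ in $\gamma\Z$. It contains
a fixed multiset $\eta$ with probability
$\mathfrak p(n'-\omega(\eta))/\mathfrak p(n')$, which tends to $1$. Since
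$|\cM(h,\mu)|$ is bounded, this gives the last statement. It also shows
that, with probability tending to $1$, $\mu$ is full and $h$ and all the
$\nu_p$ are at least $R$.

If $\eta$ and $\eta'$ have equal weight, replacing $\eta$ by $\eta'$ is a
bijection between two events of probability tending to $1$. So the
distribution is invariant, up to $o(1)$ in total variation, under
translation by any fixed integer vector of weight zero.

If $g\tau\neq\tau$, translate by multiples of $\tau-g\tau$. We find that
$\mu(\tau)=\mu(g\tau)$ has probability tending to $0$, so $c_{K,g}=0$.

Suppose instead that $g$ fixes all types. The vector $(\nu_p\bmod q)_p$
lies in one coset of the image of the group of weight-zero vectors. This
coset depends only on $n'$ modulo $q$, because a handle has weight $q$.
By translation invariance the vector becomes uniformly distributed on the
coset. When $h$ and all $\nu_p$ are at least $R$, Theorem~\ref{th:stab}
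says that $|\cM(h,\mu)^g|$ is a function of this vector and $h_0$.
Averaging over the coset and summing over $h_0$ gives the asymptotic
formula.

Finally, if $\delta_K\mid n$, choose a surface with $n(Z)\equiv n$ modulo
$q$. Adding handles and blocks makes $h$ and all $\nu_p$ at least $R$,
without changing this residue. So for $g=1$ the function being averaged
is not identically zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for $|I|\leq2$]
We have $F_{K,g}(n)=0$ unless $\delta_K\mid n$. So the asymptotic formula
follows from \eqref{eq:burn} and Proposition~\ref{pr:few}. For $|I|=2$ it
rules out quasi-polynomiality.

If $|I|\leq1$ then $L_K$ is finite. The full surfaces span a submodule
$V'$ of the finitely generated module $V$ from the proof of
Theorem~\ref{th:stab}. Grade it by $n$. The group $W_K$ permutes the
variables of the polynomial ring $S$, and $S$ is finite over the finitely
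generated algebra $S^{W_K}$. So $(V')^{W_K}$ is a finitely generated
graded $S^{W_K}$-module. Its dimension in degree $n$ is the number of
$W_K$-orbits. By the Hilbert--Serre theorem this is eventually a
quasi-polynomial. Now sum over $K$, using Proposition~\ref{pr:dict}.
\end{proof}

\section{Counting actions with three or more reflections}\label{se:many}

Assume $|I|\geq3$. The count is now governed by long mirror words, which
we enumerate as walks on $I$.

\medskip

Let $C$ be the centralizer of $I$ in $G$. Call an admissible $K$
\dfn{dominant} if $C\cap\Gamma\leq K\leq G$. For example, $\Gamma^+$ is
dominant. Call a power series \dfn{negligible} if its radius of
convergence exceeds $\rho$.

\subsection{Generic words}
A word $(e,m,(s_i))$ is \dfn{generic} if the following hold:
\begin{enumerate}[(1)]
\item every element of $I$ is one of the $s_i$;
\item if $g\in G$ and $gs_ig^{-1}=s_{i+j}$ for all $i$, then $m\mid j$;
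\item there are no $g\in G$ and $j$ with $gs_ig^{-1}=s_{j-i}$ for all $i$.
\end{enumerate}
The stabilizer of a generic word in $\tG$ is
$S_e=\langle e\rangle\,C_C(e)$, where $C_H(e)$ denotes the centralizer of
$e$ in $H$. It depends only on $e$.

Let $l$ be the order of $e$ modulo $C$. The sequence of a generic word
has $ml$ distinct shifts, and $|K\cap S_e|=l\,|C_{C\cap K}(e)|$. So its
type is represented by exactly
\begin{equation}\label{eq:orbit}
m|K|/|C_{C\cap K}(e)|
\end{equation}
triples $(e,m,(s_i))$, when shifts are not identified.

\begin{lemma}\label{le:nongen}
The series $\sum x^{\omega(u)}$ over the non-generic words is negligible,
even if shifts are counted separately.
\end{lemma}

\begin{proof}
There are finitely many words without corners. The matrix $A(\rho)$ is
irreducible, so its proper principal submatrices have spectral radius
less than $1$. This handles the failure of (1).

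The entries of the powers of $A(\rho)$ are bounded. So there are
$O(n\lambda^n)$ walks on $I$ of weight at most $n$. Suppose a word of
weight $n$ fails (2). The shifts $j$ that occur form a group $j_0\Z$, with
$j_0$ a proper divisor of $m$. The word is determined by $e$, $g$, $m$ and
the walk $s_0,\dots,s_{j_0}$, which has weight at most $n/2$.

If (3) fails, we may take $0\leq j<m$. The word is then determined by
$e,g,j,m$ and the letters with indices from $\lfloor j/2\rfloor$ to
$\lceil(j+m)/2\rceil$. By symmetry this walk has weight $n/2+O(1)$. So the
number failing (2) or (3) is at most a polynomial in $n$ times
$\lambda^{n/2}$.
\end{proof}

\subsection{Multisets of generic types}
Fix an admissible $K$. Let $z\colon K^+\to\C$ be constant on twisted
classes, with $|z|\leq1$. Write $e_\tau$ for the holonomy of a word of
type $\tau$, and put
\[ \Psi_z(x)=\prod_{\tau\ \mathrm{generic}}
\bigl(1-z(e_\tau)x^{\omega(\tau)}\bigr)^{-1}. \]

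\begin{lemma}\label{le:sing}
There is an integer $Q$, independent of $z$, such that
\[ [x^n]\Psi_z=(c_z(n)+o(1))\,n^{\theta-1}\lambda^n \]
with $c_z$ of period $Q$. One has $c_z=0$ unless $K$ is dominant and
$|z|=1$ everywhere. If $K$ is dominant and $z=1$, then $c_z$ is not
identically zero.
\end{lemma}

\begin{proof}
Let $\Pi_e$ be the permutation matrix of conjugation by $e$ on $I$. It
commutes with $A(x)$. The triples with given $e$ and $m$ have generating
function $x^{|G|}\tr(\Pi_eA(x)^m)$. In
$\log\Psi_z=\sum_\tau\sum_{j\geq1}z(e_\tau)^jx^{j\omega(\tau)}/j$, the
terms with $j\geq2$ converge for $|x|<\sqrt\rho$. By \eqref{eq:orbit} and
Lemma~\ref{le:nongen}, $\log\Psi_z$ therefore differs by a negligible
series from
\begin{equation}\label{eq:log}
-\frac{x^{|G|}}{|K|}\sum_{e\in K^+}z(e)\,|C_{C\cap K}(e)|\,
\tr\bigl(\Pi_e\log(1-A(x))\bigr).
\end{equation}
For $|x|\leq\rho$ the eigenvalues of $A(x)$ lie in the closed unit disk.
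So \eqref{eq:log} continues analytically across the circle $|x|=\rho$,
except at points $x_0=\zeta\rho$ where $1$ is an eigenvalue.

At such a point $A(x_0)$ has the same entrywise absolute values as the
irreducible matrix $A(\rho)$, and has its Perron root as an eigenvalue.
Wielandt's theorem \cite[Theorem 8.4.5]{HJ} then gives
$A(x_0)=DA(\rho)D^{-1}$ with $D$ diagonal. Hence
$A(\zeta x)=DA(x)D^{-1}$ for all $x$. By symmetry
$\zeta^{2\omega(s,t)}=1$, and we take $Q=2\omega(s,t)$ for any $s\neq t$.

By Perron--Frobenius, the eigenvalue $1$ of $A(x_0)$ is simple and has
nonzero derivative in $x$. The matrix $\Pi_e$ acts on its eigenline by a
root of unity, which is $1$ when $x_0=\rho$. So near $x_0$
\[ \Psi_z(x)=H(x)\,(1-x/x_0)^{-\beta(x)}, \]
with $H$ and $\beta$ analytic, $H(x_0)\neq0$, and
\[ |\beta(x_0)|\leq\frac{\rho^{|G|}}{|K|}\sum_{e\in K^+}|z(e)|\,|C_{C\cap K}(e)|
\leq\theta_K:=\frac{\rho^{|G|}}{|K|}\sum_{e\in K^+}|C_{C\cap K}(e)|. \]
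If $z=1$ then $\beta(\rho)=\theta_K$.

By Burnside's lemma, $\theta_K\rho^{-|G|}$ is the number of
$K^+$-conjugacy classes in $C\cap K$, divided by $[K:K^+]$. Now $K$ is
admissible and $I$ centralizes $C$. So ordinary $K$-conjugacy on $C$
agrees with $G$-conjugacy. Thus $C\cap K$ is a union of some of the
$\kappa$ classes of $G$ in $C\cap\Gamma$. Each splits into at most
$[K:K^+]$ classes of $K^+$, and the identity class does not split. Hence
$\theta_K\leq\theta$, with equality exactly when $K$ is dominant.

It follows that $\Psi_z\sim H(x_0)(1-x/x_0)^{-\theta}$ if
$\beta(x_0)=\theta$, and that $\Psi_z=o(|1-x/x_0|^{-\theta})$ otherwise.
These estimates hold in a disk of radius greater than $\rho$, slit
radially outward at the finitely many $x_0$. The transfer theorems
\cite[Theorems VI.3 and VI.5]{FS} say that such local estimates may be
transferred to the coefficients and added. So $c_z(n)$ is a combination,
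with nonzero coefficients, of the functions $\zeta^{-n}$ for which
$\beta(\zeta\rho)=\theta$.
\end{proof}

For a multiset of generic types, its \dfn{holonomy counts} are the numbers
of its members over the various twisted classes. Averaging over the $z$
with values in the $q$th roots of unity shows that the asymptotic formula
of the lemma persists when these counts are prescribed modulo $q$. Next
take $z=\frac12$ on one class and $z=1$ elsewhere. This shows that the
multisets with some count below a fixed bound number
$o(n^{\theta-1}\lambda^n)$.

\begin{prop}\label{pr:many}
For $g\in W_K$ one has
$F_{K,g}(n)=(c_{K,g}(n)+o(1))\,n^{\theta-1}\lambda^n$ with $c_{K,g}$
periodic. It is zero unless $K$ is dominant and $g$ fixes every generic
type. The solutions $(h,\mu)$ of \eqref{eq:RH} that are unstable or not
full number $o(n^{\theta-1}\lambda^n)$.
\end{prop}

\begin{proof}
Take $W=\langle K,g\rangle$. A generic type with holonomy $e$ is fixed by
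$g$ exactly when $g\in KS_e$. So the fixed generic types are those over a
certain set $\mathcal P$ of twisted classes. Those over one class all have
the same kind. Write an invariant $\mu$ as $\mu'+\mu''$, where $\mu''$ is
the part supported on the fixed generic types.

Put $j=|G|(h-2)+\omega(\mu')$. The sum of $x^j$ over all $(h,\mu')$
converges for some $x>\rho$. For the non-generic types this is
Lemma~\ref{le:nongen}. The other types in $\mu'$ occur in orbits of at
least two types of equal weight, and these give convergence for
$|x|<\sqrt\rho$.

Fix $(h,\mu')$. If $\mu''\neq0$ then $\mu$ is full. If the holonomy counts
of $\mu''$ over $\mathcal P$ are at least $R$, then by
Theorem~\ref{th:stab}(c) the number $|\cM(h,\mu)^g|$ depends only on their
residues modulo $q$. Apply Lemma~\ref{le:sing} and the remarks after it,
with $z=0$ outside $\mathcal P$. The contribution of $(h,\mu')$, divided
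by $n^{\theta-1}\lambda^n$, is then a function of period $Q$ plus $o(1)$.
This function vanishes unless $K$ is dominant and $\mathcal P$ contains
every class.

Since $|\cM(h,\mu)|$ is bounded, the same ratio is
$O((1+|j|)^{|\theta-1|}\rho^j)$, uniformly in $n$ and $(h,\mu')$. This
bound is summable, so dominated convergence proves the first two
statements. The same argument proves the last. Indeed, for an unstable or
non-full pair, either $K$ is not dominant or some holonomy count of the
generic part is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for $|I|\geq3$]
By \eqref{eq:burn} and Proposition~\ref{pr:many}, it remains to prove
positivity. Take $K=\Gamma^+$. The pairs $(\omega(\mu),[\mu])$, for
arbitrary $\mu$, form a submonoid $\Lambda$ of the finite group
$\Z/q\times K^{\rm ab}$. So $\Lambda$ is a subgroup.

We claim that $(n,0)\in\Lambda$ for every action in our class, whatever
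its admissible subgroup. If its quotient is orientable, then $h$ is even
and the product of the boundary holonomies is a product of commutators in
$K$. The claim follows from \eqref{eq:RH}.

Otherwise that product is a product of squares $b^2$ with
$b\in\Gamma-K$. It then suffices to show that $(|G|,0)$ and $(0,[b^2])$
lie in $\Lambda$. The first comes from the word $(1,s)$. For the second,
write $b=(ts,-1)$ with $t\in K$ and $s\in I$, so that $b^2=t\cdot sts$. We
may assume $t\neq1$. The cone words $(sts)$ and $(t^{-1})$ have equal
weight, and their difference is $(0,[b^2])$. This proves the claim.

By Lemma~\ref{le:sing} and the remarks after it, there are a residue $n_0$
modulo $qQ$ and a class $\eta\in K^{\rm ab}$ with the following property.
For large $n'\equiv n_0$, the generic multisets $\mu''$ with weight $n'$
and $[\mu'']=\eta$ number at least a positive constant times
$(n')^{\theta-1}\lambda^{n'}$.

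Now fix $n$ modulo $qQ$ with $(n,0)\in\Lambda$. Choose $\mu'$ representing
$(n-n_0,-\eta)\in\Lambda$. Then choose an even $h\geq R$ with
$|G|(h-2)+\omega(\mu')\equiv n-n_0$ modulo $qQ$. By
Theorem~\ref{th:inv}(b), every $\cM(h,\mu'+\mu'')$ is nonempty. Hence
$c_{K,1}(n)>0$, and $\cR$ is the subgroup $\{n:(n,0)\in\Lambda\}$.
\end{proof}

\section{The leading constants and problem P3}\label{se:lead}

We finish by combining the estimates with Theorem~\ref{th:inv}.

\begin{proof}[Proof of Theorem~\ref{th:P3}]
The sets $\cM(h,\mu)$ have bounded size. So by
Propositions~\ref{pr:few} and~\ref{pr:many}, the actions with unstable
$(h,\mu)$ number $o(a(n))$. The others are determined by their invariants,
by Theorem~\ref{th:inv}(a) and Proposition~\ref{pr:dict}. When $|I|\geq3$
only dominant $K$ contribute to the leading term. These lie in $G$, so the
quotient is orientable.
\end{proof}

From now on $\Gamma=\tG$.

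\begin{proof}[Proof of Theorem~\ref{th:lead}]
The value of $\delta_K$ is in Lemma~\ref{le:delta}(a). Let $K$ occur in
the sum. By Proposition~\ref{pr:few} we may restrict to stable pairs in
which every type occurs, and then $B(\mu)=B_K$. Connected sum with a fixed
labelled surface preserves $\Delta$, so it is injective on these classes.
Therefore $c_{K,1}(n+n_1)\geq c_{K,1}(n)$ whenever $\delta_K\mid n_1$. So
$c_{K,1}$ is a constant $c_K$ on $\delta_K\Z$.

The classes of the types generate $H_1(K;\Z^v)$. Thus the condition
$[\mu]=0$ defines a sublattice of index $|H_1(K;\Z^v)|$ in the lattice
$\Z^{d+1}$ of vectors $(\lfloor h/2\rfloor,\mu)$. Counting lattice points
in a simplex and using Theorem~\ref{th:inv}(b) gives
\[
\frac{c_K\,n^{d+1}}{\delta_K(d+1)}\sim\sum_{n'\leq n}F_{K,1}(n')\sim
\frac{|B_K|}{|H_1(K;\Z^v)|}\cdot
\frac{n^{d+1}}{(d+1)!\;q\prod_\tau\omega(\tau)}.
\]
Here $\prod_\tau\omega(\tau)=|G|^d\prod_e(1-1/o(e))$. So $c_K$ is the
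stated coefficient, with $|B_K|$ in place of $b_K$.

It remains to pass to $W_K$-orbits. If $|G|$ is odd then $K=\tG$, and
there is nothing to do. If $I=\{s\}$, an admissible $K$ has index at most
two. So it is $\tG$, some $G_w$, or $H\times\{\pm1\}$ with
$G=H\times\langle s\rangle$. The group $G$ is admissible and $\delta_G$
divides every $\delta_K$, so $k\geq k(G)$. This excludes the last
possibility.

For $K=G_w$ the group $W_K/K$ is generated by $\iota$. If $\iota$ moves a
type, Proposition~\ref{pr:few} gives the factor $\frac12$. If it moves
none, then $k(K)$ is at most the number of conjugacy classes of $G$ in
$\ker w$. Since $k(K)\geq k(G)$, this forces $w=1$, and each element of $G$
is conjugate to its inverse.

In that case the Sylow $2$-subgroups of $G$ are cyclic or generalized
quaternion. These have trivial Schur multiplier, so $|B_G|$ is odd. We
have $\Delta(\iota Z,\iota Z')=-\Delta(Z,Z')$. So $\iota$ has exactly one
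fixed point on each torsor $\cM(h,\mu)$, and there are $(|B_G|+1)/2$
orbits.
\end{proof}

\begin{thm}\label{th:leadexp}
Suppose $G$ has more than one involution. Then for $r-2\in\cR$
\[
\Phi_G(r)\sim[x^{r-2+q}]\ \frac{1}{q(1-x^q)}\sum_K\bigl|[K,K]\bigr|
\sum_{\chi,\beta}\ \prod_\tau\frac1{1-\chi(e_\tau)x^{\omega(\tau)}}.
\]
Here $K$ runs through the dominant subgroups, and $\chi$ and $\beta$
through the homomorphisms from $K$ and $H_2(K;\Z)$ to $\C^\times$. The
product is over the types $\tau=Ku$ of $L_K$ such that
$\beta\langle e(u),g\rangle=1$ for all $g\in K$ fixing $u$.
\end{thm}

\begin{proof}
A dominant $K$ contains $C$, and so contains $S_e$ for each $e\in K$. Thus
no $g\in W_K-K$ fixes a generic type. By \eqref{eq:burn} and
Proposition~\ref{pr:many},
\[ a(n)\sim\frac1q\sum_{K\ \mathrm{dominant}}|K|\,F_{K,1}(n). \]
By the same proposition and Theorem~\ref{th:inv}(b), we may replace
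$F_{K,1}(n)$ by the sum of $|B(\mu)|$ over all solutions of \eqref{eq:RH}
with $h$ even and $[\mu]=0$. Averaging over $\chi$ detects the condition
$[\mu]=0$. Finally, $|B(\mu)|$ is the number of $\beta$ that satisfy the
stated condition for every type in the support of $\mu$.
\end{proof}

Dugger's count includes the trivial action. The last result says exactly
which groups behave like $C_2$ under that convention.

\begin{cor}
The number of all $G$-actions on $N_r$, faithful or not, is eventually a
quasi-polynomial if and only if $G$ is the direct product of a cyclic
$2$-group and a group of odd order. Otherwise it grows exponentially
along an arithmetic progression.
\end{cor}

\begin{proof}
The number is the sum of $\Phi_{G/H}(r)$ over the normal subgroups $H$. By
Theorem~\ref{th:main}, we must identify the groups all of whose quotients
have at most one involution. The stated products have this property.

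Conversely, let $G$ have the property and even order. Its involution $s$
is central, and by induction $G/\langle s\rangle$ is such a product. So
the Sylow $2$-subgroup $P$ of $G$ is normal. By Schur--Zassenhaus, the
preimage of the odd factor is $\langle s\rangle\times O$ with $|O|$ odd.
Then $O$ is normal and $G=P\times O$. The Frattini quotient of $P$ has one
involution, so $P$ is cyclic.
\end{proof}

\end{document}
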